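\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\overline{\mathbb C}_+}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title[Sharp asymptotics for dissipative barriers]{Sharp eigenvalue asymptotics for half-line Schr\"odinger operators with dissipative barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
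Let $H_R$ be the Dirichlet Schr\"odinger operator on the half-line with potential $q+i\gamma\chi_{[0,R]}$. We show that its total number of eigenvalues is asymptotic to $\gamma R^2/(2\pi\log R)$ as $R\to\infty$ whenever $\int_0^\infty(1+x)|q|\dd x<\infty$. No weaker condition on the size of $q\in L^1$ ensures even that this number is finite for all large $R$. We also find the first correction due to $q$, and the best constant in the bound for the largest eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\gamma>0$ and a complex-valued background potential $q\in L^1(0,\infty)$. The subject of this paper is the family
\begin{equation*}
 H_R=-\frac{\mathrm d^2}{\mathrm dx^2}+q+i\gamma\chi_{[0,R]}\quad\text{on}\quad L^2(0,\infty)\qquad(R>0),
\end{equation*}
with the Dirichlet condition at the origin. The term $i\gamma\chi_{[0,R]}$, a \textit{dissipative barrier}, is used in numerical analysis to separate eigenvalues from spectral pollution \cite{MS}. Stepanenko \cite{S} estimated the growth in $R$ of the number $N(H_R)$ of eigenvalues and of
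\[
 \rho(H_R):=\sup\{\sqrt{|\lambda|}:\lambda\text{ is an eigenvalue of }H_R\}.
\]
We replace these estimates by asymptotic formulas, and we determine how much decay of $q$ the formula for $N(H_R)$ requires. We write $q\in L^1_s$ if $\int_0^\infty(1+x)^s|q(x)|\dd x<\infty$.

\subsection{Known Bounds for the Magnitude and Number of Eigenvalues}

Inequalities for general complex potentials yield $\rho(H_R)=O(R)$ \cite{FLSe}. They yield $N(H_R)=O(R^2)$ if $q$ has compact support \cite{K}, and $N(H_R)=O(R^4)$ under the \textit{Naimark condition} that $e^{ax}q\in L^1$ for some $a>0$ \cite{FLSa}. Stepanenko \cite{S} improved all three estimates. He proved that
\begin{equation}\label{eq:old}
 \limsup_{R\to\infty}\frac{\log R}{\gamma R}\rho(H_R)\leq5,\qquad
 N(H_R)\leq\frac{11}{\log2}\frac{\gamma R^2}{\log R},\qquad
 N(H_R)=O\Bigl(\frac{R^3}{(\log R)^2}\Bigr)
\end{equation}
for large $R$, respectively for $q\in L^1$, for compactly supported $q$, and under the Naimark condition.

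Lower bounds have been obtained for $q=0$. Following work of B\"ogli and \v Stampach \cite{BS}, Cuenin \cite{C} showed that the orders $R/\log R$ and $R^2/\log R$ are attained in that case. Golinskii and Stepanenko \cite{GS} gave explicit lower bounds, together with estimates for eigenvalue sums. To our knowledge, the gap between $R^2/\log R$ and the last bound in \eqref{eq:old} has remained open.

The counting arguments in \cite{S} rest on an analytic continuation of the Jost function across the real axis, and so require exponential decay. For a general non-self-adjoint problem on the half-line, very fast decay is indeed needed. Pavlov \cite{P} showed that the discrete spectrum is finite for potentials of size $O(e^{-c\sqrt x})$, and that the power $1/2$ cannot be lowered. Quantitative versions of his theorem are due to Borichev, Frank and Volberg \cite{BFV}.

\subsection{Summary of Results}

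It turns out that a long barrier moves the threshold for finiteness from Pavlov's condition to the first moment condition $q\in L^1_1$. Table \ref{tab} compares our results with \eqref{eq:old}.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||l|l|}
\hline
 & Stepanenko \cite{S} & This paper\\
\hline\hline
$\rho(H_R)$, $q\in L^1$ & $\leq(5+o(1))\gamma R/\log R$ & $\leq(1+o(1))\gamma R/\log R$\\
\hline
$N(H_R)$, compact support & $O(R^2/\log R)$ & $\sim\gamma R^2/(2\pi\log R)$\\
\hline
$N(H_R)$, Naimark condition & $O(R^3/(\log R)^2)$ & $\sim\gamma R^2/(2\pi\log R)$\\
\hline
$N(H_R)$, $q\in L^1_1$ & no bound & $\sim\gamma R^2/(2\pi\log R)$\\
\hline
$N(H_R)$, slower decay & no bound & can be infinite\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Behaviour of the eigenvalues of $H_R$ as $R\to\infty$.}
\label{tab}
\end{table}

We begin with the optimal constant in the magnitude bound.
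\begin{enumerate}
\item[(A)] (Theorem \ref{thm:mag}) If $q\in L^1_s$ with $0\leq s\leq1$, then
\[
 \limsup_{R\to\infty}\frac{\log R}{\gamma R}\rho(H_R)\leq\frac1{1+s},
\]
and the constant is attained for every $s$. If $q\in L^1_1$, then $\rho(H_R)\sim\gamma R/(2\log R)$.
\end{enumerate}

Our main result involves the Lambert function, defined for $x>0$ by $W(x)e^{W(x)}=x$. Recall that $W(x)\sim\log x$ as $x\to\infty$.
\begin{enumerate}
\item[(B)] (Theorem \ref{thm:number}) If $q\in L^1_1$, then $N(H_R)$ is finite for all large $R$, and
\[
 N(H_R)=\frac{\gamma R^2}{2\pi W(\sqrt\gamma R)}+o\Bigl(\frac{R^2}{(\log R)^3}\Bigr)\sim\frac{\gamma R^2}{2\pi\log R}.
\]
The remainder is optimal in this class. If $q\in L^1_2$, then
\[
 N(H_R)=\frac{\gamma R^2}{2\pi W(\sqrt\gamma R)}+\frac{R}{2\pi\log R}\Bigl(\int_0^\infty\Im q\dd x+o(1)\Bigr).
\]
\end{enumerate}
Nothing is assumed about the spectrum of the background operator, which may have infinitely many eigenvalues and spectral singularities. To prove (B), we write the Jost function of $H_R$ as a sum of two exponential terms, as in \cite{S}, and follow its argument along the real axis. One term dominates the other, except near finitely many fixed points and in a window around $\gamma R/(2W(\sqrt\gamma R))$. In these places a bound for one derivative of the Weyl function serves as a substitute for analytic continuation.

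The hypothesis in (B) is the weakest possible.
\begin{enumerate}
\item[(C)] (Theorem \ref{thm:infinite}) Let $0\leq w\in L^1$ satisfy $\int_0^\infty xw\dd x=\infty$. Then there are a real potential $q$ with $|q|\leq w$ and a sequence $R_j\to\infty$ such that $N(H_{R_j})=\infty$ for all $j$.
\end{enumerate}
Thus, for an integrable majorant $w$, the number $N(H_R)$ is eventually finite for every $q$ with $|q|\leq w$ if and only if $w\in L^1_1$. The construction adds more and more distant pieces to the potential, a scheme used for complex eigenvalues by B\"ogli \cite{B}. As in Pavlov's examples, the eigenvalues accumulate at a positive energy.

Finally, the order $R^2/\log R$ persists for all integrable potentials if a neighbourhood of the essential spectrum is left out.
\begin{enumerate}
\item[(D)] (Theorem \ref{thm:L1}) If $q\in L^1$ and $R$ is large, then for every $\delta>0$ at most $C\gamma^2R^2/(\delta\log R)$ eigenvalues satisfy $\dist(\lambda,[0,\infty))\geq\delta$. Here $C$ is an absolute constant.
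\end{enumerate}

\subsection{Notation and Conventions}

Eigenvalues are taken in $\C\setminus[0,\infty)$ and repeated according to algebraic multiplicity. (There are none in $(0,\infty)$, and $0$ is not an eigenvalue if $q\in L^1_1$.) Square roots have non-negative imaginary part, and $\C_+$ is the open upper half-plane. A prime is a derivative in the space variable, and a dot is a derivative in the spectral variable. Unless stated otherwise, constants may depend on $q$ and $\gamma$, and the symbols $O$ and $o$ refer to $R\to\infty$, uniformly in the spectral variable on the set under discussion.

\section{Magnitude Bound}

We first recall standard facts about Jost solutions; see \cite{N} and \cite[Section 1]{GS}. For $V\in L^1$ and $z\in\cC\setminus\{0\}$, the equation $-u''+Vu=z^2u$ has the solution $\varphi_V(x,z)=e^{izx}h_V(x,z)$, where
\begin{gather}
 h_V(x,z)=1+\int_x^\infty D(t-x,z)V(t)h_V(t,z)\dd t,\qquad D(t,z):=\frac{e^{2izt}-1}{2iz},\label{eq:volterra}\\
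 h_V'(x,z)=-\int_x^\infty e^{2iz(t-x)}V(t)h_V(t,z)\dd t.\label{eq:hprime}
\end{gather}
Since $|D(t,z)|\leq\min\{t,1/|z|\}$, iteration gives
\begin{equation}\label{eq:hbound}
 |h_V(x,z)-1|\leq\exp\Bigl(\int_x^\infty\min\{t,1/|z|\}|V(t)|\dd t\Bigr)-1.
\end{equation}
The functions $h_V$ and $h_V'$ are analytic in $z\in\C_+$ and continuous on $\cC\setminus\{0\}$. They are continuous on $\cC$ if $V\in L^1_1$, and entire if $V$ has compact support.

The \textit{Jost function} $F(z;V):=h_V(0,z)$ depends continuously on $V\in L^1$, uniformly for $z\in\cC$ away from $0$. It depends continuously on $V\in L^1_1$, uniformly on $\cC$. Its zeros in $\C_+$ are the square roots of the eigenvalues of the Dirichlet operator with potential $V$, and their orders are the algebraic multiplicities \cite[Theorem 5.4 and Lemma 6.2]{GLMZ}.

We abbreviate $h=h_q$ and $\varphi=\varphi_q$, and put
\begin{gather*}
 f_R:=F(\cdot\,;q+i\gamma\chi_{[0,R]}),\qquad a:=F(\cdot\,;q),\qquad a_R:=F(\cdot\,;q\chi_{[0,R]}),\\
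 n_R(z):=-i\frac{h'(R,z)}{h(R,z)},\qquad T(R):=\int_R^\infty|q|\dd t,\qquad I_R(y):=\int_0^Re^{2yt}|q(t)|\dd t.
\end{gather*}
Then $\varphi'(R,z)/\varphi(R,z)=i(z+n_R(z))$. By \eqref{eq:hprime} and \eqref{eq:hbound},
\begin{equation}\label{eq:n}
 h(R,z)=1+o(1),\qquad n_R(z)=O(T(R))
\end{equation}
for $z\in\cC$ with $|z|\geq1$, and for all $z\in\cC$ if $q\in L^1_1$. If $q\in L^1_s$, then $T(R)=o(R^{-s})$. Moreover, the function $e^{2yt}(1+t)^{-s}$ is log-convex, so its maximum on $[0,R]$ is at an endpoint. Hence
\begin{equation}\label{eq:I}
 \int_A^Re^{2yt}|q|\dd t\leq\bigl(1+e^{2yR}R^{-s}\bigr)\int_A^\infty(1+t)^s|q|\dd t\qquad(y\geq0,\ 0\leq A\leq R).
\end{equation}

The next formula is a variant of \cite[Lemma 1]{S}, in which the parts of $q$ inside and outside the barrier appear separately.

\begin{lemma}\label{lem:formula}
Let $z\in\cC$ be a point at which $n_R$ is defined, and let $\nu^2=z^2-i\gamma\neq0$. Then
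\[
 f_R(z)=\frac{e^{izR}h(R,z)}{2\nu}\Bigl[(\nu+z+n_R(z))e^{-i\nu R}a_R(\nu)+(\nu-z-n_R(z))e^{i\nu R}a_R(-\nu)\Bigr].
\]
\end{lemma}

\begin{proof}
On $[0,R]$, the Jost solution of $H_R$ solves $-u''+qu=\nu^2u$. Its Cauchy data at $R$ are $\varphi(R,z)\,(1,i(z+n_R))$. The solutions with data $(1,\pm i\nu)$ at $R$ take the values $e^{\mp i\nu R}a_R(\pm\nu)$ at $0$. The formula follows by linearity.
\end{proof}

\begin{lemma}\label{lem:aR}
Let $\delta>0$. There is $C=C(q,\delta)$ such that, if $y\geq0$, $\Im\nu\geq-y$ and $|\nu|\geq\delta$, then
\[
 |a_R(\nu)-1|\leq\frac{CI_R(y)}{|\nu|},\qquad
 \Bigl|a_R(\nu)-1-\int_0^RD(t,\nu)q(t)\dd t\Bigr|\leq\frac{CI_R(y)}{|\nu|^2}.
\]
\end{lemma}

\begin{proof}
We have $|D(t,\nu)|\leq e^{2yt}/|\nu|$. By \eqref{eq:volterra} with $V=q\chi_{[0,R]}$, the function $u(x)=e^{2yx}|h_V(x,\nu)-1|$ satisfies
\[
 u(x)\leq\frac{I_R(y)}{|\nu|}+\frac1{|\nu|}\int_x^R|q|u\dd t\qquad(0\leq x\leq R).
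\]
Gr\"onwall's lemma gives $u\leq CI_R(y)/|\nu|$, which contains the first estimate. The left side of the second is at most $|\nu|^{-1}\int_0^R|q|u\dd t$.
\end{proof}

The following potentials will show that our estimates are sharp.

\begin{lemma}\label{lem:spikes}
Let $R_1\geq2$, $R_{j+1}\geq R_j^2$, $\epsilon_j>0$ and $\epsilon_{j+1}/\epsilon_j\to0$. Put
\begin{equation}\label{eq:spikes}
 q=\sum_{j\geq1}\epsilon_jR_j^2\,\chi_{[R_j,R_j+R_j^{-2}]}.
\end{equation}
Along the sequence $R=R_j$, we have $n_R(z)=i\epsilon_j(1+o(1))$ for $z\in\cC$ with $1\leq|z|\leq R$, and $I_R(y)=O(1)$ for $y=O(R^{-1}\log R)$.
\end{lemma}

\begin{proof}
In \eqref{eq:hprime} with $x=R_j$, the factor $e^{2iz(t-R)}h(t,z)$ is $1+o(1)$ on the $j$th interval. It is bounded on the later intervals, which carry total mass $o(\epsilon_j)$. This gives the first claim. The second holds because $q\chi_{[0,R)}$ is supported in $[0,\sqrt R+1]$.
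\end{proof}

\begin{theorem}\label{thm:mag}
Let $0\leq s\leq1$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $q\in L^1_s$, then $\displaystyle\limsup_{R\to\infty}\frac{\log R}{\gamma R}\rho(H_R)\leq\frac1{1+s}$.
\item If $s<1$, equality holds for some non-negative $q\in L^1_s$. If $s=1$, then $\rho(H_R)\sim\gamma R/(2\log R)$ for every $q\in L^1_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For large $|z|$, let $\nu$ be the root of $\nu^2=z^2-i\gamma$ closest to $z$, so that
\begin{equation}\label{eq:nu}
 \nu=z-\frac{i\gamma}{2z}+O(|z|^{-3})\qquad(|z|\to\infty).
\end{equation}
By Lemma \ref{lem:formula},
\begin{equation}\label{eq:g}
 g_R(z):=\frac{2\nu e^{i(\nu-z)R}f_R(z)}{(z+\nu)h(R,z)}
 =\Bigl(1+\frac{n_R}{z+\nu}\Bigr)a_R(\nu)-\frac{z-\nu+n_R}{z+\nu}e^{2i\nu R}a_R(-\nu).
\end{equation}

(a) Let $c>1/(1+s)$, and choose $\beta$ with $\max\{s,1/c\}<\beta<1+s$. Suppose that $z\in\cC$ and $|z|\geq c\gamma R/\log R$. With $y=|\nu-z|$, we have $\Im\nu\geq-y$, and $e^{2yR}\leq R^\beta$ for large $R$. Lemma \ref{lem:aR} and \eqref{eq:I} give $a_R(\nu)-1=O(R^{\beta-s}/|z|)=o(1)$.

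The same lemma gives $|a_R(-\nu)|\leq C\max\{1,e^{2R\Im\nu}\}$, so $e^{2i\nu R}a_R(-\nu)=O(R^\beta)$. Since $z-\nu+n_R=O(R^{-s}\log R)$, the last term of \eqref{eq:g} is $O(R^{\beta-s-1}(\log R)^2)$. Therefore
\begin{equation}\label{eq:gone}
 g_R(z)=1+o(1)\qquad(z\in\cC,\ |z|\geq c\gamma R/\log R),
\end{equation}
and $f_R$ has no zeros in this region for large $R$.

(b) If $s<1$, take \eqref{eq:spikes} with $R_j=e^{j!}$ and $\epsilon_j=R_j^{-s}/j!$, so that $q\in L^1_s$, and let $R$ run through the $R_j$. If $s=1$, let $q\in L^1_1$ and $R$ be arbitrary. Fix $0<c<1/(1+s)$ and put $k=c\gamma R/\log R$. For $z\in\cC$ with $|z-k|\leq1$, we have $\nu=z-i\gamma/(2k)+o(1/R)$. Consequently
\[
 e^{2i\nu R}=R^{1/c}e^{2izR}(1+o(1)),\qquad z-\nu+n_R=i\epsilon(1+o(1)),
\]
where $\epsilon=\epsilon_j$ if $s<1$ and $\epsilon=\gamma/(2k)$ if $s=1$. In both cases $\epsilon=R^{-s+o(1)}$.

Choose $z_0$ with $i\epsilon R^{1/c}e^{2iz_0R}=2k$ and $|\Re z_0-k|\leq\pi/R$. Then
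\[
 2R\Im z_0=(1/c-1-s+o(1))\log R\to+\infty.
\]
For large $R$, the points $z=z_0+\zeta/R$ with $|\zeta|\leq1$ therefore lie in $\C_+$ and satisfy $|z-k|\leq1$. At these points, $y=-\Im\nu$ is positive and $e^{2yR}=O(k/\epsilon)$. Hence $I_R(y)=o(k)$, by Lemma \ref{lem:spikes} if $s<1$ and by \eqref{eq:I} if $s=1$. Thus $a_R(\pm\nu)=1+o(1)$, and $g_R(z_0+\zeta/R)\to1-e^{2i\zeta}$ uniformly. By Hurwitz's theorem, $f_R$ vanishes at one of these points for large $R$. So $\rho(H_R)\geq k-1$, and we let $c\uparrow1/(1+s)$.
\end{proof}

\section{Number of Eigenvalues}

\subsection{Preliminaries}

The following hypothesis is in force in this subsection and the next.

\begin{assumption}\label{ass:moment}
$q\in L^1_1$.
\end{assumption}

On the neighbourhood $\Omega:=\{z\in\C:\Im z^2<\gamma\}$ of $\R$, the function $\mu=\mu(z):=\sqrt{z^2-i\gamma}$ is analytic. It satisfies $\Re\mu<0<\Im\mu$ and $(z+\mu)(z-\mu)=i\gamma$. For $z\in\Omega_+:=\Omega\cap\cC$, define
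\[
 E:=\frac{z+\mu}{z-\mu}e^{-2i\mu R},\qquad
 P:=\Bigl(1+\frac{n_R(z)}{z-\mu}\Bigr)a_R(-\mu),\qquad
 Q:=\Bigl(1+\frac{n_R(z)}{z+\mu}\Bigr)a_R(\mu).
\]
Lemma \ref{lem:formula} then takes the two equivalent forms
\begin{align}
 f_R(z)&=h(R,z)\frac{\mu+z}{2\mu}e^{i(z-\mu)R}\,(Q-P/E)\label{eq:left}\\
 &=h(R,z)\frac{\mu-z}{2\mu}e^{i(z+\mu)R}\,(P-EQ).\label{eq:right}
\end{align}
We shall pass from the first to the second where $|E|$ is close to $1$. To locate this place, put
\[
 K:=\frac{\gamma R}{2W(\sqrt\gamma R)},\qquad\kappa:=\frac{\gamma R}K\sim2\log R,\qquad
 \ell(x):=\frac{\gamma R}x-\log\frac{4x^2}\gamma.
\]
By the definition of $W$, we have $e^\kappa=4K^2/\gamma$, that is, $\ell(K)=0$. Let
\[
 J:=[K-K/\kappa,\,K+K/\kappa],\qquad B:=J+i[0,1/R].
\]
For large $R$ the rectangle $B$ lies in $\Omega_+$. For $z\in B$ and $x=\Re z$, formula \eqref{eq:nu} with $\nu=-\mu$ gives
\begin{equation}\label{eq:muB}
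 \mu=-z+\frac{i\gamma}{2x}+O(K^{-3}),\qquad C^{-1}K^2\leq e^{2R\Im\mu}\leq CK^2.
\end{equation}
Since $|E|=\gamma|z-\mu|^{-2}e^{2R\Im\mu}$, we have
\begin{equation}\label{eq:ell}
 \log|E(x)|=\ell(x)+O(\kappa/K^2),\qquad\dot\ell(x)=-\frac\kappa K(1+o(1))\qquad(x\in J).
\end{equation}
In particular, $|E(K\pm K/\kappa)|\to e^{\mp1}$. We also note that $K=o(R)$ and $KT(R)=o(1)$.

\begin{lemma}\label{lem:axis}
There is $X>0$ such that, for large $R$,
\begin{enumerate}[label=\rm(\alph*)]
\item $\Re(Q-P/E)>0$ on $(-\infty,-X]\cup[X,K-K/\kappa]$;
\item $\Re(P-EQ)>0$ on $[K+K/\kappa,\infty)$.
\end{enumerate}
Moreover, $Q-P/E\to a\circ\mu$ uniformly on compact subsets of $\Omega_+$.
\end{lemma}

\begin{proof}
Write $y=\Im\mu$. By Lemma \ref{lem:aR}, as long as $\mu$ stays away from $0$,
\begin{equation}\label{eq:PE}
 |P/E|\leq\frac{|z-\mu+n_R|}{|z+\mu|}\Bigl(e^{-2yR}+\frac C{|\mu|}\int_0^Re^{-2y(R-t)}|q(t)|\dd t\Bigr).
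\end{equation}
On a compact subset of $\Omega_+$, the numbers $y$ and $|z+\mu|$ have a positive lower bound. There $P/E\to0$ by dominated convergence, and $Q\to a\circ\mu$. This is the last assertion.

(a) For $z=x\leq-1$, we have $|x+\mu|\geq|x|$ and $|x-\mu|\leq\gamma$. So $|Q-1|+|P/E|\leq C/|x|$, with $C$ independent of $R$. This settles the negative half-axis.

For $x>0$, the formulas
\[
 2y^2=\sqrt{x^4+\gamma^2}-x^2,\qquad2(\Re\mu)^2=\sqrt{x^4+\gamma^2}+x^2
\]
show that $y=y(x)$ decreases and $|x-\mu|$ increases. Hence $|E(x)|$ decreases. Let $1\leq X\leq x\leq K-K/\kappa$. Then $|x-\mu|\geq x$ and $|x+\mu|^{-1}\leq Cx$. It follows that
\[
 |Q-1|\leq C(KT(R)+1/X)\leq1/4
\]
if $X$ and $R$ are large. Furthermore, \eqref{eq:PE} gives
\[
 |P/E|\leq\frac{1+o(1)}{|E(x)|}+Cx\int_0^Re^{-2y(x)(R-t)}|q(t)|\dd t.
\]
The first term is at most $e^{-1}+o(1)$. The second increases with $x$. By \eqref{eq:I} and \eqref{eq:muB}, its value at $x=K$ is $O(K\cdot K^{-2}\cdot K^2/R)=o(1)$. Since $1/4+e^{-1}<1$, (a) follows.

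(b) For $x\geq K+K/\kappa$, we have $I_R(y(x))\leq I_R(y(K))=o(K)$, so $P=1+o(1)$. Also $x|E(x)|\leq\gamma e^{2Ry(K)}/x=O(K)$. Thus
\[
 |EQ|\leq(1+o(1))\bigl(|E|+Cx|E|T(R)\bigr)\leq e^{-1}+o(1).\qedhere
\]
\end{proof}

The next lemma takes the place of analytic continuation. Differentiability of the logarithmic derivative of the Jost solution at zero energy, under a first moment condition, is known from scattering theory \cite{AK}. We need a uniform version.

\begin{lemma}\label{lem:lip}
$\sup_{z\in\C_+}|\dot n_R(z)|\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Apply Green's formula on $(R,\infty)$ to $\varphi(\cdot,z)$ and $\varphi(\cdot,\tilde z)$, and let $\tilde z\to z$. This gives
\[
 i(1+\dot n_R(z))=\frac{\mathrm d}{\mathrm dz}\frac{\varphi'(R,z)}{\varphi(R,z)}=\frac{2z}{h(R,z)^2}\int_R^\infty e^{2iz(x-R)}h(x,z)^2\dd x.
\]
After an integration by parts,
\[
 \dot n_R(z)=\frac2{h(R,z)^2}\int_R^\infty e^{2iz(x-R)}h(x,z)h'(x,z)\dd x.
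\]
By \eqref{eq:hprime} and \eqref{eq:hbound}, $|h|\leq C$ and $|h'(x,z)|\leq CT(x)$. Hence $|\dot n_R(z)|\leq C\int_R^\infty T(x)\dd x\leq C\int_R^\infty t|q(t)|\dd t$.
\end{proof}

The function $a\circ\mu$ is analytic near $\R$ and tends to $1$ at $\pm\infty$. It therefore has finitely many real zeros. If $q$ is real it has none, because $x^2-i\gamma$ cannot be an eigenvalue of a self-adjoint operator.

\begin{lemma}\label{lem:exceptional}
Let $z_0\in\R$ be a zero of $a\circ\mu$ of order $m$, and let $U$ be a sufficiently small open disc centred at $z_0$. For large $R$, the function $f_R$ has at most $m$ zeros in $U\cap\C_+$, counted with multiplicity.
\end{lemma}

\begin{proof}
Fix $x_0$ such that $|h(x,\cdot)-1|\leq1/2$ on $\cC$ for all $x\geq x_0$. Let $\psi=\varphi(\cdot,\mu)$, and let $\theta$ solve $-\theta''+q\theta=\mu^2\theta$ with $\theta(0)=0$ and $\theta'(0)=1$. Then $\theta'\psi-\theta\psi'=a(\mu)$. Integrating $(\theta/\psi)'=a(\mu)\psi^{-2}$, we obtain
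\[
 \psi(R)\theta(R)=\alpha\psi(R)^2+a(\mu)S_R,
\]
where
\[
 \alpha:=\frac{\theta(x_0)}{\psi(x_0)},\qquad S_R:=\int_0^{R-x_0}e^{2i\mu t}\frac{h(R,\mu)^2}{h(R-t,\mu)^2}\dd t.
\]
Both are analytic functions of $z\in\Omega$, and $S_R\to i/(2\mu)$ locally uniformly. At $z=z_0$ the solution $\theta$ is a non-zero multiple of $\psi$, so $\alpha(z_0)\neq0$.

Put $d_R=i(\mu-z+n_R(\mu)-n_R(z))$. Since $f_R(z)=\theta'(R)\varphi(R,z)-\theta(R)\varphi'(R,z)$, we have
\[
 \frac{\psi(R)f_R(z)}{\varphi(R,z)}=a(\mu)+d_R\psi(R)\theta(R)=a(\mu)(1+d_RS_R)+\alpha d_Rh(R,\mu)^2e^{2i\mu R}.
\]
Here $d_R\to i(\mu-z)$ and $1+d_RS_R\to(\mu+z)/(2\mu)$, and neither limit vanishes. Take $U$ so small that $\overline U\subset\Omega$ and that $\alpha$ and $a(\mu)/(z-z_0)^m$ have no zeros on $\overline U$. In $U_+:=U\cap\C_+$, the zeros of $f_R$ are then those of
\[
 (z-z_0)^m-e^{2i\mu R}b_R(z),\qquad b_R:=-\frac{(z-z_0)^m}{a(\mu)}\,\frac{\alpha d_Rh(R,\mu)^2}{1+d_RS_R}.
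\]
By Lemma \ref{lem:lip} and Cauchy's estimates, $b_R$, $1/b_R$ and $\dot b_R$ are bounded on $U_+$, uniformly for large $R$. An analytic $m$th root $e_R$ of $e^{2i\mu R}b_R$ therefore satisfies $\dot e_R=O(Re^{-cR})$ for some $c>0$. Now
\[
 (z-z_0)^m-e_R(z)^m=\prod_{\omega^m=1}\bigl(z-z_0-\omega e_R(z)\bigr).
\]
Each factor has derivative $1+o(1)$ on the convex set $U_+$. So it has at most one zero there, and such a zero is simple.
\end{proof}

\begin{lemma}\label{lem:phase}
On $B$ we have $P=1+o(1)$ and $Q=1+o(1)$. Let $\Phi$ be a continuous function on $B$ with $e^{i\Phi}=EQ/P$. Then $\dot\Phi=2R(1+o(1))$ in the interior of $B$, and hence
\begin{equation}\label{eq:phase}
 \Phi(z_1)-\Phi(z_2)=2R(z_1-z_2)(1+o(1))\qquad(z_1,z_2\in B).
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in B$, and let $\nu$ be within distance $1/R$ of $\mu$ or of $-\mu$. Lemma \ref{lem:aR}, \eqref{eq:I} and \eqref{eq:muB} give $a_R(\nu)-1=O(K/R)=o(1)$. As $a_R$ is entire, Cauchy's estimate yields $\dot a_R(\pm\mu)=o(R)$.

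Next, $\dot\mu=z/\mu=-1+o(1)$. The functions $(z\pm\mu)^{-1}=(z\mp\mu)/(i\gamma)$ are thus $O(K)$ and have bounded derivatives. By \eqref{eq:n} and Lemma \ref{lem:lip}, the quotients $n_R/(z\pm\mu)$ are $o(1)$ and their derivatives are $o(K)$. Therefore $P,Q=1+o(1)$ and $\dot P,\dot Q=o(R)$. Finally, $\dot E/E=2iR(1+o(1))$.
\end{proof}

\subsection{Potentials with Finite First Moment}

We now reduce the computation of $N(H_R)$ to that of $|Q/P|$ on the interval $J$.

\begin{proposition}\label{prop:count}
Let $c_R\in\R$ and $\delta_R\geq0$ tend to zero, and suppose that $\bigl|\log|Q/P|-c_R\bigr|\leq\delta_R$ on $J$. Then
\[
 N(H_R)=\frac{RK}\pi+\frac{K^2c_R}{\pi\gamma}(1+o(1))+O(K^2\delta_R+\log R).
\]
If $q$ is real and $R$ is large, then all real zeros of $f_R$ lie in $J$.
\end{proposition}

Such $c_R$ and $\delta_R$ always exist, by Lemma \ref{lem:phase}.

\begin{proof}
By \eqref{eq:ell},
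\[
 -\Im\Phi(x)=\ell(x)+c_R+O(\delta_R+\kappa/K^2)\qquad(x\in J),
\]
and $\ell+c_R$ vanishes at a point $x_*=K+(K/\kappa)c_R(1+o(1))$. Put
\[
 \Delta:=C_0\frac K\kappa\Bigl(\delta_R+\frac\kappa{K^2}\Bigr)=o(K/\kappa).
\]
If the constant $C_0$ is large enough, then for $x\in J$ we have $\Im\Phi(x)<0$ when $x\leq x_*-\Delta$, and $\Im\Phi(x)>0$ when $x\geq x_+:=x_*+\Delta$. By \eqref{eq:phase}, we may choose
\[
 x_-\in[x_*-\Delta-4/R,\,x_*-\Delta]\quad\text{with}\quad\Re\Phi(x_-)\in\pi+2\pi\Z.
\]
On $[x_-,x_+]$ we have $\Im\Phi=o(1)$. Let $B_0:=[x_-,x_+]+i[0,1/R]\subset B$.

Around each real zero of $a\circ\mu$, fix a disc as in Lemma \ref{lem:exceptional}. We may assume that their closures are disjoint, contain no other zero of $a\circ\mu$ and, after increasing $X$, lie in $\{|z|<X\}$. Let $\mathcal C$ be the path which follows $\R$ from $-\infty$ to $+\infty$, but passes above these discs and above $B_0$ along their boundaries. We show that $f_R\neq0$ on $\mathcal C$, and compute the increment of its argument.

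\emph{From $-\infty$ to $x_-$.} We use \eqref{eq:left}. The part of $\mathcal C$ between $-X$ and $X$ is a fixed compact curve, on which $Q-P/E$ converges uniformly to a function without zeros. On $(-\infty,-X]$ and $[X,K-K/\kappa]$, Lemma \ref{lem:axis} (a) applies. On $[K-K/\kappa,x_-]$, we have $Q-P/E=Q(1-e^{-i\Phi})$ with $|e^{-i\Phi}|<1$. So $Q-P/E$ does not vanish, and its argument changes by $O(1)$.

The same is true of $h(R,z)$, $\mu+z$ and $\mu$, each of which stays in an open half-plane. The argument $R\Re(z-\mu)$ of the exponential factor tends to $0$ at $-\infty$. By \eqref{eq:muB}, it equals $2Rx_-+o(1)$ at $x_-$. This part of $\mathcal C$ therefore contributes $2Rx_-+O(1)$.

\emph{From $x_-$ to $+\infty$.} We use \eqref{eq:right}. In $B$ we have $P-EQ=P(1-e^{i\Phi})$. By \eqref{eq:phase}, $\Re\Phi=\Re\Phi(x_-)+o(1)$ on the left side of $B_0$, so $\Re e^{i\Phi}<0$ there. On the top side, $\Im\Phi=2+o(1)$. On the right side, $\Im\Phi\geq\Im\Phi(x_+)>0$, and $\Im\Phi>0$ on $[x_+,K+K/\kappa]$ as well. Thus $\Re(1-e^{i\Phi})>0$ on all four segments. Beyond them, Lemma \ref{lem:axis} (b) applies.

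The factors $h(R,z)$, $\mu-z$ and $\mu$ again stay in open half-planes. Finally, $R\Re(z+\mu)$ is $o(1)$ at $x_-$ and tends to $0$ at $+\infty$. This part of $\mathcal C$ contributes $O(1)$.

The function $f_R$ is continuous on $\cC$ and tends to $1$ at infinity. By the argument principle, it has $Rx_-/\pi+O(1)$ zeros above $\mathcal C$. The half-discs contain $O(1)$ further zeros, by Lemma \ref{lem:exceptional}. The zeros in the interior of $B_0$ are the solutions of $\Phi(z)\in2\pi\Z$. By Lemma \ref{lem:phase} they are simple, $\Phi$ is injective, and $\Phi(B_0)$ has diameter $O(1+R\Delta)$. Altogether,
\[
 N(H_R)=\frac{Rx_*}\pi+O(1+R\Delta).
\]
Since $RK/\kappa=K^2/\gamma$, this is the stated formula. If $q$ is real there are no discs, and $\mathcal C$ contains $\R\setminus J$.
\end{proof}

\begin{theorem}\label{thm:number}
Let $q\in L^1_s$ with $1\leq s\leq2$. Then, as $R\to\infty$,
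\begin{equation}\label{eq:main}
 N(H_R)=\frac{\gamma R^2}{2\pi W(\sqrt\gamma R)}+\frac R{2\pi\log R}\int_0^\infty\Im q\dd x+o\Bigl(\frac R{\log R}+\frac{R^{3-s}}{(\log R)^3}\Bigr).
\end{equation}
If $s<2$ and $\omega(R)>0$ is any function tending to zero, then there is a real $q\in L^1_s$ for which the remainder is not $O(\omega(R)R^{3-s}/(\log R)^3)$.
\end{theorem}

\begin{proof}
Put $\Lambda:=1+K^2R^{-s}=o(K)$, and let $z\in J$. By \eqref{eq:I} and \eqref{eq:muB}, $I_R(\Im\mu)=O(\Lambda)$. We claim that
\[
 \int_0^Re^{\pm2i\mu t}q(t)\dd t=o(\Lambda).
\]
Indeed, $|\Re\mu|\to\infty$ and $\Im\mu\to0$, so the integral over a fixed interval $[0,A]$ tends to zero by the Riemann--Lebesgue lemma. By \eqref{eq:I}, the rest is at most $C\Lambda\int_A^\infty(1+t)^s|q|\dd t$, and $A$ is arbitrary.

The second estimate of Lemma \ref{lem:aR}, with $\mu=-K(1+o(1))$, now gives
\[
 a_R(\pm\mu)=1\pm\frac1{2iK}\int_0^\infty q\dd t+o(\Lambda/K).
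\]
Moreover, $n_R/(z\pm\mu)=O(KT(R))=o(\Lambda/K)$. Hence
\[
 \log|Q/P|=\frac1K\int_0^\infty\Im q\dd t+o(\Lambda/K).
\]
Proposition \ref{prop:count} yields
\[
 N(H_R)=\frac{RK}\pi+\frac K{\pi\gamma}\int_0^\infty\Im q\dd t+o(K\Lambda),
\]
which is \eqref{eq:main} because $K\sim\gamma R/(2\log R)$.

For the last assertion, take \eqref{eq:spikes} with $\epsilon_j=R_j^{-s}/j!$. Since $s<2$, we can let $R_j$ grow so fast that $j!\,\omega(R_j)\to0$ and $K^2\epsilon_j\to\infty$ along $R=R_j$. On $J$, Lemmas \ref{lem:aR} and \ref{lem:spikes} and \eqref{eq:muB} give
\[
 a_R(\pm\mu)=1+O(1/K),\qquad\frac{n_R}{z-\mu}=O(1/K),\qquad\frac{n_R}{z+\mu}=\frac{2K\epsilon_j}\gamma(1+o(1)).
\]
Along this sequence, Proposition \ref{prop:count} applies with $c_R=2K\epsilon_j/\gamma$ and $\delta_R=o(c_R)$. It shows that $N(H_R)-RK/\pi\sim2K^3\epsilon_j/(\pi\gamma^2)$, which is not $O(\omega(R)K^3R^{-s})$.
\end{proof}

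\subsection{Potentials with Infinite First Moment}

In this subsection the background potential varies, so we write $f_R(z;q)$. We fix a majorant $w$ as follows.

\begin{assumption}\label{ass:w}
$w\in L^1(0,\infty)$, $w\geq0$ and $\int_0^\infty xw(x)\dd x=\infty$.
\end{assumption}

Under this assumption, a distant perturbation dominated by $w$ can change $\dot f_R$ by a prescribed amount while hardly changing $f_R$. We shall use this freedom to split new zeros off a real zero. The next two lemmas supply the perturbations and describe their effect.

\begin{lemma}\label{lem:v}
There are functions $v_l$, $l\geq1$, compactly supported in $[l,\infty)$, such that $0\leq v_l\leq w/l^2$, $\int xv_l\dd x=1$, and the set
\[
 \mathcal G:=\Bigl\{k\in\R:\lim_{l\to\infty}\int e^{4ikx}xv_l(x)\dd x=0\Bigr\}
\]
has full measure in $\R$.
\end{lemma}

\begin{proof}
On each interval $[j,j+1)$ with $m_j:=\int_j^{j+1}xw\dd x>1$, divide $w$ by $m_j$. Call the result $\tilde w$. Then $\int x\tilde w\dd x=\sum_j\min\{1,m_j\}=\infty$. Choose $l'$ with $\int_l^{l'}x\tilde w\dd x=l^2$, and put $v_l=l^{-2}\tilde w\chi_{[l,l']}$. The probability measure $\sigma_l=xv_l\dd x$ gives mass at most $l^{-2}$ to each $[j,j+1)$. Therefore
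\[
 \int_\R\Bigl|\int e^{4ikx}\dd\sigma_l(x)\Bigr|^2e^{-k^2}\dd k=\sqrt\pi\iint e^{-4(x-y)^2}\dd\sigma_l(x)\dd\sigma_l(y)\leq\frac C{l^2}.
\]
These bounds are summable, so the inner integral on the left tends to zero for almost every $k$.
\end{proof}

\begin{lemma}\label{lem:far}
Let $V\in L^1$ be supported in $[0,A]$, and let $p\in L^1$ be compactly supported in $[A,\infty)$. There are functions $\alpha_p,\beta_p$, analytic on $\C\setminus\{0\}$ and independent of $V$, such that
\[
 F(z;V+p)=\alpha_p(z)F(z;V)+\beta_p(z)F(-z;V).
\]
If $\|p\|_1\leq1$, $\int x|p|\dd x\leq M$ and $k\geq1$, then
\begin{align*}
 \alpha_p(k)&=1+O(\|p\|_1),&\beta_p(k)&=\frac1{2ik}\int e^{2ikx}p\dd x+O(\|p\|_1^2),\\
 \dot\alpha_p(k)&=O(\|p\|_1),&\dot\beta_p(k)&=\frac1k\int xe^{2ikx}p\dd x+O(\|p\|_1),
\end{align*}
with constants depending only on $M$.
\end{lemma}

\begin{proof}
By \eqref{eq:volterra}, $\varphi_p(x,z)=\alpha_pe^{izx}+\beta_pe^{-izx}$ for $x\leq A$, where
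\[
 \alpha_p=1-\frac1{2iz}\int ph_p\dd t,\qquad\beta_p=\frac1{2iz}\int e^{2izt}ph_p\dd t.
\]
Matching Cauchy data at $A$ gives the identity. By \eqref{eq:hbound}, $h_p(\cdot,k)=1+O(\|p\|_1)$. Differentiating \eqref{eq:volterra}, and using $|\dot D(t,k)|\leq1+t$ and Gr\"onwall's lemma, we get $|\dot h_p(\cdot,k)|\leq C(M)$. The four estimates follow on inserting these bounds into the formulas for $\alpha_p,\beta_p$ and their derivatives.
\end{proof}

Let $R_1,\dots,R_n>0$, and let $k_1,\dots,k_n>1$ be distinct. We call $q$ \textit{admissible} for the pairs $(R_j,k_j)$ if $q$ is real and compactly supported, $|q|\leq w$, and $f_{R_j}(k_j;q)=0$ for all $j\leq n$.

\begin{lemma}\label{lem:step}
Let $q$ be admissible for $(R_j,k_j)_{j\leq n}$, and let $\epsilon>0$.
\begin{enumerate}[label=\rm(\alph*)]
\item There are $\tilde k_n\in\mathcal G$ and $\tilde q$ with $\|\tilde q-q\|_1<\epsilon$ such that $\tilde q$ is admissible once $k_n$ is replaced by $\tilde k_n$.
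\item Let $m\leq n$ and $k_m\in\mathcal G$. There is $\tilde q$, admissible for the same pairs, such that $\|\tilde q-q\|_1<\epsilon$ and $f_{R_m}(k_m+i\tau;\tilde q)=0$ for some $0<\tau<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a bounded interval $Y$, lying to the right of all the $R_j$ and of the support of $q$, with $\int_Yw\dd x>0$. For $t\in\C^n$, put
\[
 u_t(x):=w(x)\chi_Y(x)\Re\sum_{j=1}^nt_je^{-2ik_jx},\qquad\Psi(t):=\bigl(f_{R_j}(k_j;q+u_t)\bigr)_{j\leq n}.
\]
By Lemma \ref{lem:far}, $\Psi(t)=\mathcal At+O(|t|^2)$ as $t\to0$, where $\mathcal A$ is the real-linear map
\[
 (\mathcal At)_j=\frac{f_{R_j}(-k_j;q)}{2ik_j}\int e^{2ik_jx}u_t(x)\dd x.
\]
The Jost solutions at $\pm k_j$ are linearly independent, so they do not both vanish at $0$. Thus $f_{R_j}(-k_j;q)\neq0$. If $\mathcal At=0$, then all the integrals above vanish, and hence
\[
 \int_Yw\Bigl(\Re\sum_jt_je^{-2ik_jx}\Bigr)^2\dd x=\Re\sum_j\overline{t_j}\int e^{2ik_jx}u_t\dd x=0.
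\]
The trigonometric polynomial then vanishes on a set of positive measure, which forces $t=0$. So $\mathcal A$ is invertible. Fix $\delta>0$ so small that, for $|t|\leq\delta$ and all $j$,
\begin{equation}\label{eq:delta}
 |t-\mathcal A^{-1}\Psi(t)|\leq\delta/2,\quad|u_t|\leq w,\quad\|u_t\|_1<\epsilon/2,\quad f_{R_j}(-k_j;q+u_t)\neq0.
\end{equation}

(a) Define $\tilde\Psi$ like $\Psi$, with the same $u_t$, but with the last component evaluated at $\tilde k_n\in\mathcal G$. If $\tilde k_n$ is close enough to $k_n$, then $t\mapsto t-\mathcal A^{-1}\tilde\Psi(t)$ maps the ball $|t|\leq\delta$ to itself. Brouwer's theorem provides a fixed point $t$, and we take $\tilde q=q+u_t$.

(b) Write $k=k_m$. For $|t|\leq\delta$, define the continuous functions
\[
 b(t):=\frac{f_{R_m}(-k;q+u_t)}k\neq0,\qquad\zeta_0(t):=-\frac{\dot f_{R_m}(k;q+u_t)}{b(t)},
\]
and let $Z:=1+\max|\zeta_0|$. On the compact convex set $\mathcal K:=\{(t,\zeta)\in\C^n\times\C:|t|\leq\delta,\ |\zeta|\leq Z\}$, consider the potentials
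\[
 \tilde q:=q+u_t+p,\qquad p(x):=2\Re(\zeta e^{-2ikx})\,v_l(x).
\]
We have $\int x|p|\dd x\leq2Z$, $\|p\|_1\leq2Z/l$ and $|p|\leq2Zw/l^2$. For large $l$, the three summands have disjoint supports, $|\tilde q|\leq w$, and $\|\tilde q-q\|_1<\epsilon$. Since $k\in\mathcal G$,
\[
 \int xe^{2ikx}p\dd x=\zeta+\overline\zeta\int e^{4ikx}xv_l\dd x\to\zeta\qquad(l\to\infty).
\]
Lemma \ref{lem:far} therefore shows that, uniformly on $\mathcal K$ as $l\to\infty$,
\[
 \tilde\Psi(t,\zeta):=\bigl(f_{R_j}(k_j;\tilde q)\bigr)_{j\leq n}\to\Psi(t),\qquad\dot f_{R_m}(k;\tilde q)\to b(t)(\zeta-\zeta_0(t)).
\]
For fixed $l$, the functions $f_{R_m}(\cdot\,;\tilde q)$ are entire, and they are bounded near $k$ uniformly on $\mathcal K$. Hence
\[
 \Xi(t,\zeta):=\frac{f_{R_m}(k+i\tau;\tilde q)-f_{R_m}(k;\tilde q)}{i\tau}\to\dot f_{R_m}(k;\tilde q)\qquad(\tau\downarrow0)
\]
uniformly on $\mathcal K$. Take first $l$ large and then $\tau\in(0,\epsilon)$ small. By \eqref{eq:delta} and the choice of $Z$, the continuous map
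\[
 (t,\zeta)\mapsto\bigl(t-\mathcal A^{-1}\tilde\Psi(t,\zeta),\ \zeta-\Xi(t,\zeta)/b(t)\bigr)
\]
sends $\mathcal K$ to itself. At a fixed point, $\tilde\Psi=0$ and $\Xi=0$. Thus $\tilde q$ is admissible and $f_{R_m}(k+i\tau;\tilde q)=0$.
\end{proof}

\begin{theorem}\label{thm:infinite}
Under Assumption \ref{ass:w}, there are a real $q$ with $|q|\leq w$ and a sequence $R_j\to\infty$ such that the eigenvalues of each $H_{R_j}$ accumulate at a point of $(0,\infty)$. In particular, $N(H_{R_j})=\infty$ for all $j$.
\end{theorem}

\begin{proof}
We construct pairs $(R_n,k_n)$ with $R_n\geq n$ and $k_n\in\mathcal G$, potentials $q_n$ admissible for $(R_j,k_j)_{j\leq n}$, and nested closed balls $\mathcal B_n\subset L^1$. The ball $\mathcal B_n$ will have centre $q_n$ and positive radius at most $2^{-n}$. For $n\geq1$, each $q\in\mathcal B_n$ will have the following property:
\begin{equation}\label{eq:property}
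 f_{R_j}(\cdot\,;q)\text{ has a zero in }\{z\in\C_+:|z-k_j|<1/n\}\text{ for every }j\leq n.
\end{equation}
Start with $q_0=0$ and the unit ball, and suppose that stage $n-1$ is complete.

There are arbitrarily large $R$ for which $f_R(\cdot\,;q_{n-1})$ has a real zero. Otherwise its winding number along $\R$, which equals $N(H_R)$, would be eventually constant by continuity in $R$. This would contradict Theorem \ref{thm:number}. By Proposition \ref{prop:count}, these real zeros tend to $+\infty$ with $R$. We can therefore add a pair $(R_n,k_n)$ with $R_n\geq n$ in such a way that $q_{n-1}$ remains admissible.

Apply Lemma \ref{lem:step} (a) to arrange that $k_n\in\mathcal G$. Then apply part (b) for $m=1,\dots,n$ in turn. By Hurwitz's theorem, each of the $n$ conditions in \eqref{eq:property} defines an open subset of $L^1$. If $\epsilon<1/n$ is small enough in each application, the conditions already achieved are preserved and the potential stays in the interior of $\mathcal B_{n-1}$. Let $q_n$ be the outcome, and let $\mathcal B_n$ be a small enough ball around it.

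The $q_n$ converge in $L^1$ to a real $q$ with $|q|\leq w$, which lies in every $\mathcal B_n$. By \eqref{eq:property}, the eigenvalues of $H_{R_j}$ accumulate at $k_j^2$.
\end{proof}

\begin{remark}
The theorem applies, for instance, to $w(x)=c\,(2+x)^{-2}/\log(2+x)$ with any $c>0$. It also shows that the weight $1+x$ in Assumption \ref{ass:moment} cannot be replaced by a weight $\omega\geq1$ with $\omega(x)=o(x)$. To see this, take $w=\sum_jx^{-1}\chi_{[x_j,x_j+1]}$, with disjoint intervals on which $\omega(x)\leq2^{-j}x$.
\end{remark}

\subsection{Integrable Potentials}

We use the following case of a theorem of Borichev, Golinskii and Kupin \cite[Theorem 0.1]{BGK}. If $G$ is analytic in the unit disc, $G(0)=1$ and $\log|G(\xi)|\leq M/|1+\xi|$, then its zeros satisfy
\begin{equation}\label{eq:BGK}
 \sum(1-|\xi|)\,|1+\xi|\leq CM
\end{equation}
with an absolute constant $C$. The argument below is that of \cite[Theorem 1.1]{GS}, carried out at the scale provided by Theorem \ref{thm:mag}.

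\begin{theorem}\label{thm:L1}
There is an absolute constant $C$ such that, for every $q\in L^1$ and all $R\geq R_0(q,\gamma)$, the eigenvalues of $H_R$ satisfy
\[
 \sum_\lambda\dist(\lambda,[0,\infty))\leq C\frac{\gamma^2R^2}{\log R}.
\]
\end{theorem}

\begin{proof}
Let $r=2\gamma R/\log R$, with $R$ large. By \eqref{eq:gone}, all zeros of $f_R$ in $\C_+$ satisfy $|z|<r$. By \eqref{eq:nu}--\eqref{eq:gone}, we also have $|f_R(ir)|\geq1/R$. From \eqref{eq:hbound}, $\log|f_R(z)|\leq2\gamma R/|z|$. Put $\xi=(z-ir)/(z+ir)$ and $G(\xi)=f_R(z)/f_R(ir)$. Then
\[
 \log|G(\xi)|\leq\Bigl(1+\frac{|1-\xi|}{|1+\xi|}\Bigr)\log R\leq\frac{4\log R}{|1+\xi|}.
\]
For $z\in\C_+$ with $|z|<r$, we have $1-|\xi|\geq\Im z/(2r)$ and $|1+\xi|\geq|z|/r$. Since $\dist(z^2,[0,\infty))\leq|z^2-(\Re z)^2|\leq2|z|\Im z$, inequality \eqref{eq:BGK} bounds the sum by $Cr^2\log R$.
\end{proof}

\end{document}
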